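# Optimal Quantum Echo-state Networks for Observing Chaotic Systems

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum echo-state networks (QESNs) process a time series by repeatedly measuring and resetting part of a quantum register. Simulations on the Lorenz system suggest that they improve with the number of qubits and outperform classical networks of matching size. We prove two results that go beyond this evidence. First, an explicit four-qubit QESN recovers the hidden Lorenz coordinates with error $O(h^2+(hS)^{-1/2})$ at all times after a washout, where $h$ is the sampling interval and $S$ is the number of shots. Second, the largest memory capacity of any QESN with $n$ memory qubits and $m$ readout qubits is

$$\min\{2^m,\ S,\ 2^n+(2^nS)^{1/3},\ 4^n\}$$

up to a factor $O(n^3)$, and explicit circuits attain this value up to a constant. QESNs can therefore exceed the capacity of size-matched classical echo-state networks exponentially. An exponential gain over an $n$-bit Markov chain begins only at about $4^n$ shots, and the full capacity $4^n$ takes about $32^n$ shots.

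## 1 Introduction

An echo-state network (ESN) drives a fixed recurrent system with a signal and trains a linear readout on its state. Connerty et al. (2024) introduced a quantum version that runs without interruption, with a memory register that persists and a readout register that is measured and reset at each step. They used it to recover the Lorenz coordinates $y,z$ from $x$. With 60,000 shots, their simulated test error fell from about $0.11$ at 4 qubits to $0.0237$ at 16 qubits. The circuit also beat an ESN with one node per readout qubit, which they tentatively attributed to the larger quantum feature space.

These findings leave two questions. Does accurate Lorenz prediction need a growing register? And how much of the feature space can any such circuit use with finitely many shots?

**Related Works:** The measure-and-reset scheme was analyzed by Hu et al. (2024), and the Lorenz experiment was later run on hardware (Connerty et al. 2025). Steinegger and Räth (2025) forecast chaotic systems numerically with four qubits. Mujal et al. (2023) compared continuously monitored reservoirs with reservoirs that are restarted for each output.

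Several works bound what a given reservoir can do. Hu et al. (2023) express its finite-shot capacity through an eigenvalue problem. Kim, Bang, and Kim (2026) count its resolvable features, and Li et al. (2026) use a quadratic Holevo quantity. Polloreno (2023) and Xiong et al. (2025) prove limitations for noisy stochastic and for scrambling reservoirs. The closest optimality result is due to Baumann, Stein, and Linnhoff-Popien (2026), who determine how memory depth under depolarizing noise scales with the supply of fresh qubits. To our knowledge, the optimal capacity over all circuits at given qubit and shot counts was not known.

**Proposed Method:** For the Lorenz task, we build a qubit whose Bloch vector obeys the driven $(y,z)$ equations. This combines the Lorenz–laser analogy of Haken (1975) with the synchronization principle of Pecora and Carroll (1990). Unlike the Lorenz qubit of Geller (2021), it needs only ordinary linear quantum mechanics.

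The capacity law has a simple intuition. Reading $K\gg d$ numbers from a $d$-dimensional state takes about $K^2/d$ copies. A state that must survive $K$ steps can be read destructively only once in $K$ steps, which suggests $S\approx K^3/d$. The obstacle to a proof is that some information can be read repeatedly without disturbance. We show that this exception is confined to roughly $d$ directions, and we give a circuit that meets the resulting bound.

## 2 Preliminaries and Notation

A QESN has $n$ memory qubits, of dimension $d=2^n$, and $m$ readout qubits prepared in $|0^m\rangle$. At step $t$ it applies a unitary $U(u_t)$ that depends on the input $u_t$. It then measures the readout register, obtaining $O_t$, and resets it.

The memory thus has Kraus operators $\langle o|U(u)|0^m\rangle$, and every complete family of at most $2^m$ Kraus operators arises in this way. Our upper bound also allows several Kraus operators per outcome, so it covers Markovian hardware noise.

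Let $\Phi_u$ be the memory channel averaged over outcomes. We require the *echo-state property*: for every input sequence, $\Phi_{u_t}\circ\dots\circ\Phi_{u_{t-j}}(\sigma)$ converges as $j\to\infty$ to a state $\rho_t$ that does not depend on $\sigma$. We write $\|\cdot\|_2$ for the Hilbert–Schmidt norm and $\mathrm i$ for the imaginary unit.

### 2.1 System Architecture

The first circuit has two memory–readout pairs. It uses rotations, controlled-RY and C-NOT gates, as in Connerty et al. (2024), and its input angle is linear in the data. Put $\beta=8/3$ and define $\varphi,\psi\in(0,\pi/2)$ by

$$\cos\varphi=e^{-h},\qquad \cos\psi=e^{-(\beta-1)h}.$$

> **Algorithm 1: Lorenz observer, step $k\ge1$, on each pair**
> 1. Apply $R_Y(\theta_k)$ to the memory qubit, where $\theta_k=h(x_{k-1}+x_k)/2$.
> 2. Apply $R_Y(\psi-\varphi)$ to the readout qubit.
> 3. Apply $\mathrm{CRY}(2\varphi)$ from memory to readout.
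> 4. Apply C-NOT from readout to memory.
> 5. Measure the readout qubit ($X$ in pair 1, $Z$ in pair 2) and reset it.

The second circuit stores inputs in coherences. Let $n\ge2$ and $D=d/2$. Let $K$ be a power of two with $D\le K\le D^2$, and put $r=K/D$ and $\omega=e^{2\pi\mathrm i/K}$. Write the memory basis as $|0,j\rangle,|1,l\rangle$ with $0\le j,l<D$. Define

$$\rho_*=\frac1r\sum_{j<r}|0,j\rangle\langle0,j|,\qquad H=X\otimes\mathrm{Had}^{\otimes(n-1)},$$

$$V|0,j\rangle=\omega^{-j}|0,j\rangle,\qquad V|1,l\rangle=\omega^{rl}|1,l\rangle,$$

where Had is the Hadamard gate. For $j<r$, $l<D$ and $s\in\{0,1,2,3\}$, let

$$|v_{jls}\rangle=\tfrac12\big(D^{-1/2}|0,j\rangle+\mathrm i^s r^{-1/2}|1,l\rangle\big).$$

The operators $|v_{jls}\rangle\langle v_{jls}|$, together with $|0,j\rangle\langle0,j|$ for $j\ge r$, sum to the identity. Call this measurement $\mathcal M$.

> **Algorithm 2: Coherent memory, step $t$**
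> 1. With probability $1/K$, measure $\mathcal M$ and output its result.
>    - After outcome $(j,l,s)$, prepare $|0,(j+l)\bmod r\rangle$.
>    - After any other outcome, prepare $\rho_*$.
> 2. With the remaining probability, output a blank.
> 3. Apply $V$, then $e^{-\mathrm i\theta u_tH}$, where $\sin^2\theta=1/(20K)$ and $0<\theta<\pi/2$.

### 2.2 Data Handling and Training

The circuit is run on $S$ shots, which are independent given the input. A readout is an affine function of the empirical outcome distribution at the current step. Equivalently,

$$\hat v_t=\frac1S\sum_{\nu=1}^S f(O_t^{(\nu)})$$

for a real function $f$. This includes both feature types of Connerty et al. (2024).

For the first task, $x_k=x(kh)$ is sampled from a solution of

$$\dot x=10(y-x),\qquad \dot y=x(28-z)-y,\qquad \dot z=xy-\beta z .$$

Let $\bar X_k,\bar Z_k$ be the shot averages of the $\pm1$ outcomes of Algorithm 1. With $L=28(1-e^{-\beta h})/(\sin\varphi\sin\psi)$, the readouts are

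$$\hat y_k=e^{-h/2}\frac{L\bar X_k}{\sin\psi},\qquad \hat z_k=e^{-\beta h/2}\Big(28-L\,\frac{\bar Z_k-e^{-\beta h}}{\sin\varphi\sin\psi}\Big).\tag{1}$$

For the second task, the inputs $u_t$, $t\in\mathbb Z$, are independent uniform signs. This is the symbol sequence of the chaotic baker's map, whose hidden contracting coordinate has the past symbols as its binary digits. The number of digits recovered is measured by the memory capacity (Jaeger 2002):

$$C=\sum_{k\ge0}C_k,\qquad C_k=1-\min_f\mathbb E(\hat v_0-u_{-k})^2=\sup_f\frac{(\mathbb E\,\hat v_0u_{-k})^2}{\mathbb E\,\hat v_0^2}.$$

Let $C^*(n,m,S)$ be the supremum of $C$ over QESNs with at most $n$ memory qubits and at most $m$ readout qubits. A context window of $c$ signs can be stored in $c-1$ extra memory qubits, so we do not treat windows separately.

## 3 Results and Analysis

**Theorem 1.** For every Lorenz solution there is a constant $c$ such that, for all $h\in(0,1]$, all $S,k\ge1$ and all initial memory states,

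$$\Big(\mathbb E\big[(\hat y_k-y(kh))^2+(\hat z_k-z(kh))^2\big]\Big)^{1/2}\le c\Big(h^2+e^{-kh}+\frac1{\sqrt{hS}}\Big).$$

One constant serves all solutions on the attractor.

**Theorem 2.** Let $n,m,S\ge1$, $d=2^n$ and $\Lambda=\min\{2^m,\,S,\,d+(dS)^{1/3},\,d^2\}$. Then

$$\frac{\Lambda}{8000}\le C^*(n,m,S)\le 8n^3\Lambda .$$

More precisely, every QESN satisfies

$$C\le\min\big\{2^m-1,\ \ d^2,\ \ 1+2S\ln d,\ \ 8n^3d+8(ndS)^{1/3}\big\}.\tag{2}$$

| Shots $S$ | Best QESN | Best $n$-bit Markov chain |
|---|---|---|
| $1$ to $2^n$ | $S$ | $S$ |
| $2^n$ to $4^n$ | $2^n$ | $2^n$ |
| $4^n$ to $32^n$ | $(2^nS)^{1/3}$ | $2^n$ |
| above $32^n$ | $4^n$ | $2^n$ |

*Table 1: Optimal capacity for $m\ge2n$, up to factors polynomial in $n$.*

### 3.1 Lorenz Prediction with Four Qubits

*Proof of Theorem 1.* Put $a=(\psi-\varphi)/2$ and $b=(\psi+\varphi)/2$. Steps 2–4 of Algorithm 1 send a memory state $|\chi\rangle$ to $A_0|\chi\rangle|0\rangle+A_1|\chi\rangle|1\rangle$, where

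$$A_0=\begin{pmatrix}\cos a&0\\0&\cos b\end{pmatrix},\qquad A_1=\begin{pmatrix}0&\sin b\\ \sin a&0\end{pmatrix}.$$

This is a qubit channel in the normal form of Ruskai, Szarek, and Werner (2002). Let $r_X,r_Z$ be Bloch coordinates of the memory after step 1. Direct multiplication gives the update

$$r_X\mapsto r_X\cos\varphi,\qquad r_Z\mapsto r_Z\cos\varphi\cos\psi+\sin\varphi\sin\psi,\tag{3}$$

and the readout means

$$\langle X\rangle=r_X\sin\psi,\qquad \langle Z\rangle=\cos\varphi\cos\psi+r_Z\sin\varphi\sin\psi.\tag{4}$$

The update does not depend on the basis in which the readout is measured.

The vector $w=(y,\,28-z)$ satisfies

$$\dot w=xJw+g(w),\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad g(w)=\big(-w_1,\ \beta(28-w_2)\big).$$

Let $T_\tau$ be the affine flow of $g$. By (3) and the choice of $L$, steps 2–4 act on $L(r_X,r_Z)$ exactly as $T_h$. Step 1 acts as $e^{\theta_kJ}$. Let $w_k$ be the image under $T_{h/2}$ of $L(r_X,r_Z)$ after step 1 at time $k$. Then

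$$w_k=T_{h/2}\,e^{\theta_kJ}\,T_{h/2}\,w_{k-1}\qquad(k\ge2).\tag{5}$$

This is a Strang splitting, and we bound its error. Lorenz solutions are bounded for $t\ge0$ (Lorenz 1963), so $x,\dot x,\ddot x$ are bounded. On one step, with $\bar x=\theta_k/h$, we have $x=\bar x+O(h)$ and $\int x\,dt=h\bar x+O(h^3)$.

In homogeneous coordinates, let $M$ be the $3\times3$ matrix of the field $\bar xJw+g(w)$. Both the exact propagator and the map (5) equal $I+hM+h^2M^2/2+O(h^3)$. The map (5) also contracts Euclidean distances by $e^{-h}$. Hence $e_k=|w_k-w(kh)|$ satisfies $e_k\le e^{-h}e_{k-1}+O(h^3)$.

On $(0,1]$, both $\sin^2\varphi$ and $\sin^2\psi$ lie between positive constant multiples of $h$. So $L$ and $e_1$ are bounded, and $e_k=O(e^{-kh}+h^2)$ for each pair.

By (1) and (4), $\mathbb E\hat y_k$ is the first coordinate of $w_k$ for pair 1, and $28-\mathbb E\hat z_k$ is the second coordinate for pair 2. This bounds the bias. For the variance, $\operatorname{Var}X\le1$ and

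$$\operatorname{Var}Z\le2(1-\langle Z\rangle)\le2(1-e^{-\beta h}+\sin\varphi\sin\psi)=O(h).$$

Both readouts in (1) therefore have variance $O(1/(hS))$. All constants depend only on a bound for the solution. ∎

Taking $h=S^{-1/5}$ gives error $O(S^{-2/5})$ after washout. Arbitrarily small error is thus possible at the smallest circuit size tested by Connerty et al. (2024).

### 3.2 Upper Bound on the Capacity

We work in the real space $L^2$ of the stationary process formed by the inputs and the outcomes of one shot. Define $G:L^2\to\ell^2(\mathbb Z)$ by $(Gf)_t=\mathbb E[fu_t]$. Bessel's inequality gives $\|G\|\le1$.

For a time interval $I$, let $P_I$ project onto the functions of the record $(O_t)_{t\in I}$, and put $F_I=GP_IG^*$. This operator is positive and has finite rank. By stationarity its spectrum depends only on $|I|$. Write $F_T$ for $F_{\{0,\dots,T-1\}}$.

For a positive finite-rank operator $F$ with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$, define the tail sum

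$$\tau_k(F)=\sum_{j>k}\lambda_j=\min_{\operatorname{rank}Q\le k}\operatorname{tr}\big[(1-Q)F\big],$$

where $Q$ ranges over orthogonal projections. The minimum formula shows that $\tau_k$ is monotone and superadditive in $F$. Enlarging $Q$ to contain the range of a positive operator $R$ gives

$$\tau_{k+q}(F+R)\le\tau_k(F)\qquad\text{if }\operatorname{rank}R\le q.\tag{6}$$

Let $\Pi$ project onto the coordinates $t<0$. Future inputs are independent of the record, so $F_T$ vanishes on the coordinates $t\ge T$. Adding the coordinates $0,\dots,T-1$ to $Q$ gives

$$\tau_{k+T}(F_T)\le\tau_k(\Pi F_T\Pi).\tag{7}$$

The first lemma is a form of the eigenvalue description of Hu et al. (2023).

**Lemma 1.** We have $C\le\operatorname{rank}F_1$, and $C\le k+S\,\tau_k(F_1)$ for every $k\ge0$.

*Proof.* Let $\Gamma$ be the restriction of $G$ to functions of $O_0$, so that $F_1=\Gamma\Gamma^*$. For a readout $f$ we have $\mathbb E\,\hat v_0u_t=(\Gamma f)_t$. Conditional independence of the shots gives

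$$\mathbb E\,\hat v_0^2=\tfrac1S\,\mathbb Ef^2+\big(1-\tfrac1S\big)\,\mathbb E\big(\mathbb E[f\mid u]\big)^2.\tag{8}$$

By Bessel's inequality this is at least $\langle f,Nf\rangle$, where $N=S^{-1}+(1-S^{-1})\Gamma^*\Gamma$. Cauchy–Schwarz then bounds $C_k$ by the diagonal entry of $\Gamma N^{-1}\Gamma^*$ at $-k$. Since the eigenvalues $\lambda_j$ of $F_1$ are at most 1,

$$C\le\sum_j\frac{S\lambda_j}{1+(S-1)\lambda_j}\le\sum_j\min\{1,S\lambda_j\}.\qquad∎$$

The next lemma limits what any record can reveal about earlier inputs. It combines the entropy argument of Nayak (1999) with a trace bound of the type used by Gill and Massar (2000).

**Lemma 2.** For every $T\ge1$ and $k\ge0$,

$$\operatorname{rank}\Pi F_T\Pi\le d^2-1,\qquad \operatorname{tr}\Pi F_T\Pi\le2\ln d,\qquad \tau_k(\Pi F_T\Pi)\le\frac{2d\ln d}{k+1}.$$

*Proof.* Average over $u_0,\dots,u_{T-1}$, which are independent of the past. The record $b=(O_0,\dots,O_{T-1})$ is then the outcome of a fixed measurement $\{E_b\}$ on $\rho_{-1}$. Put $\bar\rho=\mathbb E\rho_{-1}$, $\Delta_t=\mathbb E[u_t\rho_{-1}]$ and $p_b=\operatorname{tr}(E_b\bar\rho)$, and omit records with $p_b=0$. For $s,t<0$,

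$$(F_T)_{st}=\sum_b\frac{\operatorname{tr}(E_b\Delta_s)\operatorname{tr}(E_b\Delta_t)}{p_b}.\tag{9}$$

The $\Delta_t$ are traceless and Hermitian, which proves the rank bound.

Given $u_t=\pm1$, the mean memory state is $\bar\rho\pm\Delta_t$. Let $\chi_t$ be the mutual information, in nats, between $u_t$ and the memory. The inputs are independent, so strong subadditivity bounds any finite sum of the $\chi_t$ by the joint mutual information. That is at most $\ln d$, so $\sum_{t<0}\chi_t\le\ln d$.

For any measurement of the memory with outcome $\xi$, Pinsker's inequality and Holevo's bound give

$$\mathbb E\big(\mathbb E[u_t\mid\xi]\big)^2\le2I(u_t:\xi)\le2\chi_t.\tag{10}$$

Taking $\xi=b$ gives $(F_T)_{tt}\le2\chi_t$, which proves the trace bound.

Now give the Hermitian matrices the inner product $\langle Y,Y'\rangle=\operatorname{Re}\operatorname{tr}(\bar\rho YY')$, modulo null vectors. Since $\bar\rho\pm\Delta_t\ge0$, the matrix $\Delta_t$ is supported on the support of $\bar\rho$. So there is a Hermitian $L_t$ with $\Delta_t=(L_t\bar\rho+\bar\rho L_t)/2$, and $\operatorname{tr}(Y\Delta_t)=\langle L_t,Y\rangle$ for all Hermitian $Y$.

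If we measure $L_t$, the conditional mean of $u_t$ equals the observed eigenvalue. Thus (10) gives $\langle L_t,L_t\rangle\le2\chi_t$, and the map $A:Y\mapsto(\langle L_t,Y\rangle)_{t<0}$ has $\|A\|_2^2\le2\ln d$.

Let $Q$ project onto the $k$ leading left singular vectors of $A$. Then $\|(1-Q)A\|^2\le2\ln d/(k+1)$. Also $E_b^2\le(\operatorname{tr}E_b)E_b$, so $\langle E_b,E_b\rangle\le p_b\operatorname{tr}E_b$. By (9),

$$\tau_k(\Pi F_T\Pi)\le\sum_b\frac{\|(1-Q)AE_b\|^2}{p_b}\le\frac{2\ln d}{k+1}\sum_b\operatorname{tr}E_b=\frac{2d\ln d}{k+1}.\qquad∎$$

Although the memory has $d^2-1$ parameters, consecutive records can be strongly correlated in only about $d$ directions.

**Lemma 3.** If the interval $I'$ immediately follows $I$, then $\|P_{I'}P_I\|_2^2\le d$.

*Proof.* Let $a,b$ be the records on $I,I'$. The inputs on $I'$ are independent of everything earlier. Hence $\Pr(b\mid a)=\operatorname{tr}(E_b\rho_a)\le\operatorname{tr}E_b$ for a fixed measurement $\{E_b\}$ and memory states $\rho_a$. In the bases of normalized indicator functions,

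$$\|P_{I'}P_I\|_2^2=\sum_{a,b}\Pr(a\mid b)\Pr(b\mid a)\le\sum_b\operatorname{tr}E_b=d.\qquad∎$$

The key step shows that, outside a few directions, information accumulates linearly with the length of the record. The dyadic scheme is modeled on the variance bounds for $\rho$-mixing sequences of Ibragimov (1975). We apply it to tail sums, so that exceptional directions are paid for once per scale and not once per block.

**Lemma 4.** For $\ell\ge1$, $T=2^\ell$ and $k\ge0$,

$$\tau_{k+d\ell^3}(F_1)\le\frac eT\,\tau_k(F_T).$$

*Proof.* Let $I,I'$ be consecutive intervals of length $N$. By Lemma 3, at most $d\ell^2$ singular values of $P_{I'}P_I$ exceed $1/\ell$. Remove the corresponding right singular vectors from the range of $P_I$. This leaves a projection $P'\le P_I$ with

$$\operatorname{rank}(P_I-P')\le d\ell^2,\qquad \|P_{I'}P'\|\le1/\ell.$$

For $f$ in the range of $P'$ and $f'$ in the range of $P_{I'}$, it follows that

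$$\|f+f'\|^2\le(1+1/\ell)(\|f\|^2+\|f'\|^2).$$

The map $(f,f')\mapsto f+f'$ composed with its adjoint is $P'+P_{I'}$. Both ranges lie in the range of $P_{I\cup I'}$, so

$$P'+P_{I'}\le(1+1/\ell)P_{I\cup I'}.$$

Conjugate by $G$ and use superadditivity, (6) and stationarity:

$$(1+1/\ell)\,\tau_k(F_{2N})\ge\tau_k(GP'G^*)+\tau_k(F_{I'})\ge2\,\tau_{k+d\ell^2}(F_N).$$

Iterate this $\ell$ times and use $(1+1/\ell)^\ell\le e$. ∎

*Proof of the upper bound in Theorem 2.* The map $G$ kills constants, so $\operatorname{rank}F_1\le2^m-1$. Restoring the coordinate $t=0$ in Lemma 2 gives $\operatorname{rank}F_1\le d^2$. By (7) and Lemma 2, $\tau_1(F_1)\le2\ln d$. Lemma 1 now yields the first three bounds in (2).

For the fourth, put $\zeta=(2eSd\ln d)^{1/3}>1$. If $\zeta>d^2$, then $C\le d^2<\zeta$. Otherwise let $T=2^\ell$ be the least power of two with $T\ge\zeta$, so that $1\le\ell\le2n$ and $T<2\zeta$. Lemma 4, (7) and Lemma 2 give

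$$\tau_{2T+d\ell^3}(F_1)\le\frac eT\,\tau_{2T}(F_T)\le\frac eT\,\tau_T(\Pi F_T\Pi)\le\frac{2ed\ln d}{T^2}\le\frac\zeta S .$$

By Lemma 1, $C\le8n^3d+5\zeta$. Since $5(2e\ln2)^{1/3}<8$, this proves (2). The bounds in (2) increase with $n$ and $m$, and they imply $C^*\le8n^3\Lambda$. ∎

### 3.3 Circuits that Attain the Bound

Both constructions forget through a probabilistic reset, a device used for quantum reservoirs by Chen, Nurdin, and Yamamoto (2020). In this subsection $\gamma=1/K$, and we use $(1-\gamma)^k\ge1/e$ for $0\le k<K$.

**Proposition 1.** Let $K\ge2$ be a power of two. There is a QESN with $\log_2K+1$ memory qubits and $\log_2K+2$ readout qubits that acts as a classical Markov chain and has

$$C\ge\frac{K}{1.16+4.31\,K/S}.$$

*Proof.* The memory holds an age $a\in\mathbb Z_K$ and a sign $b$. Use the $4K$ Kraus operators

$$\sqrt{1-\gamma}\,|a+1,b\rangle\langle a,b|,\qquad \sqrt\gamma\,|0,u\rangle\langle a,b| .$$

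The channel contracts trace distance by $1-\gamma$, so the echo-state property holds. The outcome reveals the previous state $(a,b)$.

For $0\le k<K$, take $f_k=b\,\mathbf 1[a=k]$. Put $g=\gamma(1-\gamma)^k\ge1/(eK)$ and $q=(1-\gamma)^K\le1/e$. Conditioning on the time of the last overwrite gives

$$\mathbb E[f_k\mid u]=g\sum_{j\ge0}q^ju_{-1-k-jK},\qquad \mathbb Ef_k^2=\frac g{1-q}.$$

By (8),

$$C_{k+1}\ge\Big(\frac1{1-q^2}+\frac1{(1-q)gS}\Big)^{-1}\ge\Big(1.16+\frac{4.31K}S\Big)^{-1}.$$

Summing over $k$ proves the claim. ∎

**Proposition 2.** Algorithm 2 is a QESN with $\log_2K+3$ readout qubits. If $S\ge K^3/D$, then $C\ge K/500$.

*Proof.* **The channel.** The algorithm has $1+4K+(D-r)r\le8K$ Kraus operators. For any state $\rho$,

$$\sum_s\langle v_{jls}|\rho|v_{jls}\rangle=\frac{\langle0,j|\rho|0,j\rangle}D+\frac{\langle1,l|\rho|1,l\rangle}r.$$

The residue $(j+l)\bmod r$ is uniform when either index is fixed and the other is uniform. So the state prepared after a measurement averages to $\rho_*$. With $U_u=e^{-\mathrm i\theta uH}V$,

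$$\Phi_u(\rho)=U_u\big[(1-\gamma)\rho+\gamma\rho_*\big]U_u^\dagger .$$

This is a strict contraction, which gives the echo-state property. Each $\rho_t$ is a mixture of unitary conjugates of $\rho_*$, so

$$\|\rho_t\|_2^2\le1/r.\tag{11}$$

**Orthogonal directions.** Let $\mathcal V(Y)=VYV^\dagger$. For $0\le k<K$ define the Hermitian matrices

$$B_k=\sqrt{r/2}\ \mathcal V^k\big(-\mathrm i[H,\rho_*]\big).$$

Their only nonzero entries are

$$\langle1,l|B_k|0,j\rangle=\pm\,\mathrm i\,(2K)^{-1/2}\omega^{k(rl+j)}\qquad(j<r,\ l<D)$$

and the conjugate entries. The signs do not depend on $k$. Since $rl+j$ runs through $0,\dots,K-1$, we have $\operatorname{tr}(B_kB_{k'})=\delta_{kk'}$.

**Signal.** Put $p=\sin^2\theta=1/(20K)$ and $\kappa=\sin\theta\cos\theta$, so that $\kappa^2\ge1/(21K)$. Since $H^2=I$ and $u=\pm1$,

$$e^{-\mathrm i\theta uH}Ye^{\mathrm i\theta uH}=\mathcal D(Y)-\mathrm iu\kappa[H,Y],\qquad \mathcal D(Y)=(1-p)Y+pHYH .$$

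In Hilbert–Schmidt norm, $\mathcal V$ is an isometry fixing $\rho_*$, $\mathcal D$ is a contraction, and $\|\mathcal D-\mathrm{id}\|\le2p$.

Let $\bar\rho=\mathbb E\rho_t$ and $\sigma=(1-\gamma)\bar\rho+\gamma\rho_*$. Stationarity gives $\bar\rho=\mathcal D\mathcal V\sigma$, so

$$\|\bar\rho-\rho_*\|_2\le(1-\gamma)\|\bar\rho-\rho_*\|_2+2p/\sqrt r.$$

Hence $\|\sigma-\rho_*\|_2\le2pK/\sqrt r=1/(10\sqrt r)$. Independence of the inputs gives

$$\mathbb E[u_{-1-k}\rho_{-1}]=\kappa(1-\gamma)^k(\mathcal D\mathcal V)^k\big(-\mathrm i[H,\mathcal V\sigma]\big).$$

We make two replacements in the last factor.

- Replacing $\mathcal V\sigma$ by $\rho_*$ changes it by at most $1/(5\sqrt r)$ in norm.
- Replacing $(\mathcal D\mathcal V)^k$ by $\mathcal V^k$ then changes it by at most $2pk\sqrt{2/r}\le\sqrt{2/r}/10$.

What remains is $\sqrt{2/r}\,B_k$. Since $0.9\sqrt2-0.2>1$,

$$\alpha_k:=\mathbb E\big[u_{-1-k}\operatorname{tr}(B_k\rho_{-1})\big]\ge\frac{\kappa}{e\sqrt r}.\tag{12}$$

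**Readout.** Define

$$f_k(j,l,s)=2K^{3/2}\operatorname{Re}\big(\mathrm i^s\,\overline{\langle1,l|B_k|0,j\rangle}\big),$$

and set $f_k=0$ on all other outcomes. The identity

$$\sum_s\mathrm i^s\langle v_{jls}|\rho|v_{jls}\rangle=K^{-1/2}\langle1,l|\rho|0,j\rangle$$

shows that $\mathbb E[f_k(O_0)\mid u]=\operatorname{tr}(B_k\rho_{-1})$. Also $|f_k|\le\sqrt2K$, and $f_k\ne0$ with probability at most $1/K$. Thus $\mathbb Ef_k^2\le2K$.

Let $\eta_k$ be the second moment of the corresponding $S$-shot readout. By (8), (11) and orthonormality,

$$\sum_k\eta_k\le\frac1r+\frac{2K^2}S\le\frac3r,$$

because $S\ge K^3/D=rK^2$. Cauchy–Schwarz and (12) give

$$C\ge\sum_k\frac{\alpha_k^2}{\eta_k}\ge\frac{(\sum_k\alpha_k)^2}{\sum_k\eta_k}\ge\frac{K^2\kappa^2}{3e^2}\ge\frac K{63e^2}>\frac K{500}.\qquad∎$$

*Proof of the lower bound in Theorem 2.* If $\Lambda<64$, copy $u_t$ to a readout qubit, which gives $C=1$.

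If $64\le\Lambda\le16d$, let $K$ be the largest power of two at most $\Lambda/32$. Then $2\le K\le S$, $2K\le d$ and $4K\le2^m$. Proposition 1 gives $C\ge K/6\ge\Lambda/384$.

If $\Lambda>16d$, let $K$ be the largest power of two at most $\Lambda/8$. Then $D\le K\le D^2$ and $8K\le2^m$. Moreover $(dS)^{1/3}\ge\Lambda-d\ge4K$, so $S\ge K^3/D$. Proposition 2 gives $C\ge K/500\ge\Lambda/8000$. ∎

**Gate count.** With $O(n)$ readout qubits, a step of Algorithm 2 can be done with $O(n)$ gates. The operator $V$ is a product of controlled phases, and $H$ is a Pauli string up to single-qubit rotations. Controlled on a coin qubit, swap the memory with a fresh copy of $\rho_*$. On the removed state apply

$$|0,j\rangle\mapsto|0\rangle|j\rangle|+_D\rangle,\qquad |1,l\rangle\mapsto|1\rangle|+_r\rangle|l\rangle,$$

where $|+_N\rangle$ is the uniform superposition of the first $N$ basis states. Measure the first qubit in a random one of the $X$ and $Y$ bases, and the rest in the computational basis. This reproduces the channel and the statistics of every $f_k$.

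**Real-valued inputs.** Theorem 2 also holds for independent, identically distributed, symmetric, atomless inputs with variance 1 and $|u_t|\le B$. The constants then depend on $B$. In the upper bound, the two right-hand terms of (10) gain a factor $B^2$, and the support of $\Delta_t$ is controlled by $B\bar\rho\pm\Delta_t\ge0$. In the lower bound, feed in $\operatorname{sign}u_t$, which multiplies the capacity by $(\mathbb E|u_t|)^2\ge B^{-2}$.

### 3.4 Comparison with Classical Techniques

**Size-matched ESNs.** A linear readout of $N$ nodes has $C\le N$ (Jaeger 2002; Dambre et al. 2012). Under the matching rule of Connerty et al. (2024), $N=m=n$. With $S=2^n$ shots, Theorem 2 gives capacity $\Omega(2^n)$ against at most $n$. Their largest configuration has eight memory qubits, eight readout qubits and 60,000 shots. Within those resources, Proposition 1 with $K=64$ gives $C>54$, against at most $8$ for the ESN.

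**Markov chains.** That separation does not need coherence, since Proposition 1 describes a stochastic reservoir in the sense of Ehlers, Nurdin, and Soh (2024). Such reservoirs reach capacity $\Omega(\min\{2^m,S,d\})$. They never exceed $d$, because their matrices $\Delta_t$ in (9) are diagonal. Together with Theorem 2, this proves Table 1 and the following statements.

1. With equal registers ($m=n$), no QESN beats the best $n$-bit Markov chain by more than a factor $O(n)$. Once $S\ge2^n$, the factor is bounded by a constant.
2. For any $m$ and $S\le4^n$, the factor is at most $O(n^3)$.
3. For $m\ge2n$ and $S\ge2^{(2+\varepsilon)n}$ with $0<\varepsilon\le3$, Algorithm 2 beats every $n$-bit Markov chain by a factor $\Omega(2^{\varepsilon n/3})$.

**The cost of continuous operation.** Suppose instead that each shot is restarted for every output and measured only once, at the end, with no limit on the number of outcomes. Lemma 1, (7) and Lemma 2 with $T=1$ still apply, and optimizing $k$ gives $C\le1+2\sqrt{2Sd\ln d}$. In Proposition 2 the final measurement can now be made with certainty, so $\mathbb Ef_k^2\le2$ and $S\ge K^2/D$ suffices. For $d\le S\le d^3$, the optimum with restarts is therefore $\sqrt{dS}$ up to a factor $O(\sqrt n)$. The plateau and the cube root in Table 1 are caused by running without interruption.

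## 4 Conclusions

Four qubits suffice to recover the hidden Lorenz coordinates to any accuracy, given fine enough sampling and enough shots. Success on that benchmark therefore does not require a large Hilbert space. Theorem 2 determines how much memory a large Hilbert space does provide, with the exact exponent in every regime of shots and register sizes.

The results have limits. Our circuits are designed rather than random, and Algorithm 1 uses the Lorenz parameters. We make no numerical comparison with the error table of Connerty et al. (2024), which does not state its sampling interval or data scaling. The constructions assume ideal gates, while the upper bound also covers noisy ones. Theorem 2 concerns independent inputs and linear readouts of the current step. Removing its polynomial gap and treating nonlinear readouts remain open.
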